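\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{topsep=5pt,itemsep=3pt,leftmargin=*}
\allowdisplaybreaks[1]
\title{Improved Routable Demand for Single-Source Unsplittable Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}
\begin{abstract}
We raise the fraction of the demand that is guaranteed to be routable in single-source unsplittable flow, under the no-bottleneck assumption, from \(0.226\) to \(3/10\). The approximation ratio for maximum routable demand drops accordingly from \(4.43\) to \(10/3\). The earlier bounds were proved by Dinitz, Garg, and Goemans~\cite{DGG} in 1999. A short argument that copies the network and pads the demands already gives \(1/4\), even for arbitrary weights. To reach \(3/10\), we combine it with a second rounding that collects small demands along trees.
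\end{abstract}

\section{Introduction and main result}
\label{sec:introduction}

Let \(G=(V,E)\) be a directed graph with a source \(s\) and arc capacities \(u_e\). There are \(k\) requests. Request \(i\) has a terminal \(t_i\ne s\), a demand \(d_i>0\), and a weight \(w_i\ge0\). Several requests may share a terminal. Throughout, we make the standard \emph{no-bottleneck assumption}
\[
  \max_i d_i\le\min_e u_e.
\]
The total demand and total weight of a set \(S\) of requests are denoted by \(d(S)\) and \(w(S)\). The set \(S\) is \emph{routable} if there are \(s\)--\(t_i\) paths \(P_i\), one for each \(i\in S\), such that
\[
  \sum_{i\in S:\,e\in P_i}d_i\le u_e
  \qquad\text{for every arc }e.
\]

In the usual relaxation, we may serve a fraction \(x_i\) of request \(i\) and split its flow among several paths:
\begin{equation}
\begin{aligned}
  \text{maximize}\quad &\sum_i w_ix_i,\\
  \text{subject to}\quad
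  &\sum_{e\text{ enters }v}f_e-\sum_{e\text{ leaves }v}f_e
     =\sum_{i:\,t_i=v}d_ix_i &&\text{for every vertex }v\ne s,\\
  &0\le f_e\le u_e &&\text{for every arc }e,\\
  &0\le x_i\le1 &&\text{for every request }i.
\end{aligned}
\label{eq:lp}
\end{equation}

The question is what fraction of the LP value a routable set can always retain. The case \(w_i=d_i\) is the \emph{maximum routable demand} problem of Kleinberg~\cite{Kleinberg}. Our first bound holds for all weights.

\begin{theorem}\label{thm:quarter}
If \((x,f)\) is feasible for~\eqref{eq:lp}, then some routable set \(S\) satisfies
\[
  w(S)\ge\frac14\sum_i w_ix_i.
\]
For rational data and any \(\varepsilon>0\), a routing that attains \(1-\varepsilon\) times this bound can be computed in time polynomial in the input size and \(1/\varepsilon\).
\end{theorem}

The rounding behind this theorem is also one of the two ingredients of our main result.

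\begin{theorem}\label{thm:main}
If \((x,f)\) is feasible for~\eqref{eq:lp}, then some routable set \(S\) satisfies
\[
  d(S)\ge\frac{3}{10}\sum_i d_ix_i.
\]
For rational data, the set and its paths can be computed in deterministic polynomial time. In particular, maximum routable demand has a \(10/3\)-approximation algorithm.
\end{theorem}

Dinitz, Garg, and Goemans~\cite{DGG} proved that if all demands can be served fractionally, then a \(0.226\) fraction of the total demand is routable. They also gave a \(4.43\)-approximation for general instances. To our knowledge, neither bound has been improved since; they are the bounds quoted in~\cite{SV} and~\cite{DMS}.

\paragraph{Related work.} Kleinberg~\cite{Kleinberg} gave the first constant-factor approximations for three objectives: the congestion, the number of rounds needed to route all requests, and the routable demand. Kolliopoulos and Stein~\cite{KS} improved the constants. Dinitz, Garg, and Goemans~\cite{DGG} then showed that any single-source flow can be made unsplittable while adding less than the largest demand to each arc. They deduced that a fractionally feasible instance can be routed in five rounds. For arbitrary weights, this gives the fraction \(1/5\) when every \(x_i\) equals one. Skutella~\cite{Skutella} treated the versions with a budget on arc costs.

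The no-bottleneck assumption cannot be dropped. Without it, Shepherd and Vetta~\cite{SV} showed that maximum routable demand is NP-hard to approximate within \(|E|^{1/2-\varepsilon}\). For the related problem of confluent flow, in which the paths must form trees, Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta~\cite{CKLRSV} showed that one third of the demand can be routed when all node capacities are equal.

In the other direction, Dinitz, Garg, and Goemans~\cite{DGG} gave a fractionally feasible instance in which at most a \(0.385\) fraction of the demand is routable. Theorem~\ref{thm:main} therefore places the optimal fraction between \(0.3\) and \(0.385\). We do not determine its exact value.

\subsection*{The idea of the proof}

Scale so that demands are at most one and capacities are at least one. The rounding of~\cite{DGG} overloads each arc by at most one request. To leave room for that request, we pretend that demands are larger than they are. If every demand \(d\) is padded to \(d+1\), for example, then any nonempty set that fits on an arc with its padded demands leaves room for one more real demand. Padding lets us serve a fraction \(d/(d+1)\) of each request. We turn these fractions into actual choices by making many copies of the network and rounding in all of them at once.

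The fraction \(d/(d+1)\) is poor for small \(d\). If we ignore the demands above a threshold \(b\), then less padding is needed, and every remaining request is served to an extent of at least \(1-b\). Averaging over \(b\) gives \(1/4\).

The loss in this argument is that a routing which accepts the largest demands guarantees almost nothing for the smallest ones. Section~\ref{sec:small} gives a second rounding that serves both. It divides the arcs into lanes of capacity one, grows disjoint trees of lanes from the source, and solves a knapsack problem in each tree. This rounding is weakest on demands near \(1/2\), where padding works well. The better of the two roundings retains \(3/10\).

\section{Reduction to additive rounding}
\label{sec:rounding}

Fix a feasible solution \((x,f)\) of~\eqref{eq:lp}. Discard the requests with \(x_i=0\); we may assume that some request remains. Each remaining request is routable on its own. Scale so that \(\max_i d_i=1\), and hence \(u_e\ge1\) for every arc. Finally, cancel flow around directed cycles and delete the arcs without flow. The graph is then acyclic, no arc enters \(s\), and \(f_e\le k\) for every arc. These conventions hold for the rest of the paper.

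The following is the only result on unsplittable flow that we use without proof.

\begin{theorem}[Dinitz--Garg--Goemans~{\cite[Theorem~3.7]{DGG}}]
\label{thm:dgg}
Suppose that a flow \(y\) from a single source in a directed graph meets the demands of a finite collection of requests. In polynomial time, one can assign each request a path from the source to its terminal so that the following holds. On every arc \(e\) used by these paths, the demands routed through \(e\), with one of them omitted, sum to at most \(y_e\).
\end{theorem}

An account of the algorithm and its analysis is also given in~\cite[Section~2]{DMS}. For a threshold \(b\in(0,1]\), define
\[
  \lambda_b(d)=
  \begin{cases}
    \max\Bigl\{1-b,\ \dfrac{d}{d+b}\Bigr\} &\text{if }d\le b,\\[6pt]
    0 &\text{if }d>b.
  \end{cases}
\]
The maximum equals \(1-b\) when \(d+b\le1\), and it equals \(d/(d+b)\) when \(d+b\ge1\).

\begin{theorem}\label{thm:threshold}
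For every \(b\in(0,1]\) and \(\varepsilon\in(0,1)\), there is a routable set \(S\) with
\[
  w(S)\ge(1-\varepsilon)\sum_i w_ix_i\,\lambda_b(d_i).
\]
\end{theorem}

\begin{proof}
Ignore the requests with \(d_i>b\). If none remains, take \(S=\emptyset\).

\paragraph{Padding the demands.} Give request \(i\) the \emph{padded demand} \(\hat d_i=d_i/\lambda_b(d_i)\ge d_i\). We claim that, for every set \(A\) of requests and every arc \(e\),
\begin{equation}\label{eq:padding}
  \sum_{i\in A}\hat d_i\le u_e
  \qquad\Longrightarrow\qquad
  d(A)+b\le u_e.
\end{equation}
If some \(i\in A\) has \(d_i+b\ge1\), then \(\hat d_i=d_i+b\), and the claim follows. Otherwise, \(d_i=(1-b)\hat d_i\) for every \(i\in A\). Since \(u_e\ge1\), we then have \(d(A)\le(1-b)u_e\le u_e-b\).

\paragraph{Copying the network.} Put
\[
  N=\lceil k/\varepsilon\rceil
  \qquad\text{and}\qquad
  n_i=\lfloor Nx_i\lambda_b(d_i)\rfloor.
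\]
We have \(n_i<N\), because \(\lambda_b(d_i)<1\). Take \(N\) copies of \(G\) and identify their sources. For each request \(i\), add a vertex \(t_i^*\) and place \(n_i\) copies of the request there, each with demand \(\hat d_i\). Join each of the \(N\) copies of \(t_i\) to \(t_i^*\) by a \emph{private arc}. These arcs will keep the copies of a request apart. Harb~\cite{Harb} uses copied requests and private edges in the same way for multicommodity flow on trees.

Since \(\hat d_in_i/N\le d_ix_i\), we can scale down the paths in a decomposition of \(f\) to obtain a flow \(f'\le f\) that delivers \(\hat d_in_i/N\) to each request \(i\). Use \(f'\) in every copy of \(G\), and send \(\hat d_in_i/N\) along every private arc into \(t_i^*\). This flow meets all the copied demands. Apply Theorem~\ref{thm:dgg} to it.

\paragraph{Extracting a routable set.} Apart from its final private arc, each resulting path lies in a single copy of \(G\). A private arc into \(t_i^*\) carried flow strictly less than \(\hat d_i\), so it cannot be used by two paths. The \(\ell\)th copy of \(G\) therefore routes a set \(S_\ell\) of distinct original requests, and request \(i\) belongs to exactly \(n_i\) of the sets \(S_1,\ldots,S_N\).

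Consider an arc \(e\) used in one of the copies. After one request is omitted, the padded demands on \(e\) sum to at most \(u_e\). The omitted request has real demand at most \(b\). By~\eqref{eq:padding}, all the real demands on \(e\) sum to at most \(u_e\). Hence every \(S_\ell\) is routable.

Let \(S\) be the heaviest among the sets \(S_\ell\) and the singletons. Then
\[
  w(S)\ge\frac1N\sum_i w_in_i
  \ge\sum_i w_ix_i\lambda_b(d_i)-\frac kN\max_i w_i
  \ge\sum_i w_ix_i\lambda_b(d_i)-\varepsilon\,w(S).
\]
The theorem follows because \(1/(1+\varepsilon)\ge1-\varepsilon\).
\end{proof}

\section{The averaging argument}
\label{sec:averaging}

No single threshold suits all demands. The threshold \(b=1\) serves half of a request of demand one and almost none of a tiny request. A threshold near zero serves almost all of a tiny request and ignores the large ones. We average the threshold \(b=1\) with a uniformly distributed threshold.

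\begin{lemma}\label{lem:quarter}
For every \(d\in(0,1]\), we have \(\displaystyle 2\lambda_1(d)+2\int_0^1\lambda_b(d)\,\mathrm{d}b\ge1\).
\end{lemma}

\begin{proof}
For \(b\ge d\), we have both \(\lambda_b(d)\ge1-b\) and \(\lambda_b(d)\ge d/(1+d)\). If \(d\le1/2\), use the first bound on \([d,1-d]\) and the second on \([1-d,1]\). The left side is then at least
\[
  \frac{2d}{1+d}+(1-2d)+\frac{2d^2}{1+d}=1.
\]
If \(d\ge1/2\), use the second bound on \([d,1]\). The left side is at least
\[
  \frac{2d(2-d)}{1+d}=1+\frac{(2d-1)(1-d)}{1+d}\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:quarter}]
Let \(Z\) be the largest weight of a routable set. By Theorem~\ref{thm:threshold},
\begin{equation}\label{eq:all-thresholds}
  Z\ge(1-\varepsilon)\sum_i w_ix_i\lambda_b(d_i)
  \qquad\text{for every }b\in(0,1].
\end{equation}
Add twice the inequality for \(b=1\) to twice its integral over \((0,1]\). Lemma~\ref{lem:quarter} gives \(4Z\ge(1-\varepsilon)\sum_i w_ix_i\). Now let \(\varepsilon\) tend to zero.
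\end{proof}

\section{The algorithm}
\label{sec:algorithm}

Only finitely many thresholds need to be tried. Given \(b\), lowering it to the largest demand that does not exceed it cannot decrease any \(\lambda_b(d_i)\). If there is no such demand, then every \(\lambda_b(d_i)\) is zero.

The algorithm therefore runs the construction of Theorem~\ref{thm:threshold} for each \(b\in\{d_1,\ldots,d_k\}\) and returns the heaviest routing. The weight \(Z\) of this routing satisfies~\eqref{eq:all-thresholds}, so the averaging argument applies to it. There are at most \(k\) calls to Theorem~\ref{thm:dgg}, each on \(\lceil k/\varepsilon\rceil\) copies of the network. This completes the proof of Theorem~\ref{thm:quarter}.

\section{Recovering the small demands}
\label{sec:small}

Half of the average in Section~\ref{sec:averaging} was spent on the threshold \(b=1\), which guarantees almost nothing for tiny requests. When \(w_i=d_i\), we can replace most of that half by a better rounding. To state its guarantee, define
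\[
  h(d)=
  \begin{cases}
    \dfrac34-\dfrac a2 &\text{if }0\le d\le\dfrac59,\\[8pt]
    \dfrac34-\dfrac{8a^2}{4+7a} &\text{if }\dfrac59\le d\le1,
  \end{cases}
  \qquad\text{where }a=\min\{d,1-d\}.
\]
The two formulas agree at \(d=5/9\). The function falls from \(h(0)=3/4\) to \(h(1/2)=1/2\) and rises again to \(h(1)=3/4\). Its slope never exceeds one in absolute value.

\begin{theorem}\label{thm:trees}
For every \(\varepsilon\in(0,1)\), there is a routable set \(S\) with
\[
  d(S)\ge(1-\varepsilon)\sum_i d_ix_i\,\frac{h(d_i)}2.
\]
For rational data, the routing can be computed in time polynomial in the input size and \(1/\varepsilon\).
\end{theorem}

We combine this guarantee with thresholds between \(1/2\) and \(1\). Write
\[
  J_B(d)=\int_{1/2}^B\lambda_b(d)\,\mathrm{d}b.
\]
The next inequality takes the place of Lemma~\ref{lem:quarter}. It is verified in Appendix~\ref{sec:average-proof}.

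\begin{lemma}\label{lem:average}
For every \(d\in[0,1]\),
\[
  C(d):=2.08\,\frac{h(d)}2+0.44\,\lambda_1(d)
  +0.8\,J_1(d)+0.8\,J_{0.85}(d)+0.66\,J_{0.7}(d)\ge1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set \(w_i=d_i\) and \(\varepsilon=1/2500\). Run the algorithms of Section~\ref{sec:algorithm} and Theorem~\ref{thm:trees}, and let \(Z\) be the larger of the two routed demands. Combine Theorem~\ref{thm:trees} and the inequalities~\eqref{eq:all-thresholds} with the coefficients in Lemma~\ref{lem:average}. The total coefficient of \(Z\) is
\[
  2.08+0.44+0.8\cdot0.5+0.8\cdot0.35+0.66\cdot0.2=3.332.
\]
Hence
\[
  3.332\,Z\ge(1-\varepsilon)\sum_i d_ix_iC(d_i)\ge0.9996\sum_i d_ix_i,
\]
and \(0.9996/3.332=3/10\). Starting from an optimal solution of~\eqref{eq:lp} gives the approximation algorithm.
\end{proof}

\subsection*{A potential for one tree}

To prove Theorem~\ref{thm:trees}, we will grow trees that can each carry one unit of demand. At any moment, a tree has collected a set \(S\) of requests and still sends out some flow \(\varphi\le2\). The most that it can route from \(S\) is
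\[
  g(S)=\max\{d(U):U\subseteq S,\ d(U)\le1\}.
\]
We also need a measure of how useful \(S\) will be in combination with later requests. For a set \(U\) with \(d(U)\le1\), put
\[
  \rho(U)=\frac14-\frac{(1-d(U))^2+2\sum_{j\in U}d_j^2}{2\,(2-d(U))},
\]
and let
\[
  R(S)=\max\{\rho(U):U\subseteq S,\ d(U)\le1\}.
\]
For a given total demand, \(\rho\) favors many small requests, since these can fill the space left by a large one. We have \(g(\emptyset)=R(\emptyset)=0\) and \(R(S)\le1/4\). Neither \(g\) nor \(R\) decreases when a request is added. The \emph{potential} of the tree is
\[
  \Psi(S,\varphi)=\Bigl(1-\frac\varphi2\Bigr)g(S)+\frac\varphi2R(S).
\]
It is affine in \(\varphi\), it vanishes when \(S\) is empty, and it equals \(g(S)\) when \(\varphi=0\).

We need one estimate on \(\rho\), whose proof is in Appendix~\ref{sec:knapsack}.

\begin{lemma}\label{lem:rho}
Let \(0\le\tau\le a\le1/2\) and \(d(U)\le1\). Suppose that the requests in \(U\) of demand at most \(\tau\) have total demand at most \(a-\tau\). Then
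\begin{enumerate}[label=\textup{(\alph*)}]
  \item \(\rho(U)\le\frac14-\tau+\frac a2\);
  \item if \(a\le\frac49\), then also \(\rho(U)\le\frac14-\tau+\frac{8a^2}{4+7a}\).
\end{enumerate}
\end{lemma}

The estimate implies that collecting a request always raises the potential enough, whatever the tree has collected before.

\begin{lemma}\label{lem:collect}
Let \(i\notin S\), \(0\le\mu\le d_i\), and \(\mu\le\varphi\le2\). Then
\[
  \Psi(S\cup\{i\},\varphi-\mu)-\Psi(S,\varphi)\ge\mu\,\frac{h(d_i)}2.
\]
\end{lemma}

\begin{proof}
Write \(g,R\) for the values at \(S\), and \(g',R'\) for the values at \(S\cup\{i\}\). With \(\Delta=h(d_i)+R'-g'\), the claim is equivalent to
\begin{equation}\label{eq:collect}
  (2-\varphi)(g'-g)+\varphi(R'-R)\ge\mu\Delta.
\end{equation}
Both terms on the left are nonnegative, so assume \(\Delta>0\). Note that \(\Delta\le3/4+1/4=1\).

\paragraph{When the request is small and fits.} Suppose that \(d_i\le1/2\) and \(g+d_i\le1\). Then \(g'\ge g+d_i\), so \(2(g'-g)\ge d_i\Delta\).

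Let \(U\subseteq S\) attain \(R\), and put \(p=d(U)\). Since \(p\le g\), we have \(p+d_i\le g'\le1\). In particular, \(\rho(U\cup\{i\})\le R'\). The definition of \(\rho\) can be rewritten as
\[
  (2-p)\rho(U)=\frac{3p}4-\frac{p^2}2-\sum_{j\in U}d_j^2.
\]
Adding \(i\) to \(U\) changes the right side by \(d_i(h(d_i)-p-d_i)\), because \(h(d_i)=3/4-d_i/2\). Therefore
\[
  (2-p-d_i)R'\ge(2-p)R+d_i\bigl(h(d_i)-g'\bigr).
\]
Rearranging gives \((2-p)(R'-R)\ge d_i\Delta\), and so \(2(R'-R)\ge d_i\Delta\). The left side of~\eqref{eq:collect} is a convex combination of \(2(g'-g)\) and \(2(R'-R)\). It is therefore at least \(d_i\Delta\ge\mu\Delta\).

\paragraph{When the request is large or does not fit.} Suppose now that \(d_i>1/2\) or \(g+d_i>1\). Put \(\tau=1-g'\) and \(a=\min\{d_i,1-d_i\}\), and let \(F=\{j\in S:d_j\le\tau\}\).

Any subset of \(S\cup\{i\}\) with demand at most one has demand at most \(1-\tau\), so it has room for another member of \(F\). Adding the members of \(F\) one at a time shows that
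\begin{equation}\label{eq:fill}
  d(W\cup F)\le1-\tau
  \qquad\text{whenever }W\subseteq S\cup\{i\}\text{ and }d(W)\le1.
\end{equation}
We claim that \(d(F)\le a-\tau\). If \(d_i>1/2\), this is~\eqref{eq:fill} with \(W=\{i\}\). Otherwise, \(a=d_i\) and \(g+d_i>1\). Let \(A\subseteq S\) attain \(g\). We must have \(d(A\setminus F)+d_i>1\), since otherwise~\eqref{eq:fill} with \(W=(A\setminus F)\cup\{i\}\) would give \(g+d_i\le1\). Applying~\eqref{eq:fill} with \(W=A\), we obtain
\[
  1-d_i+d(F)<d(A\cup F)\le1-\tau,
\]
which proves the claim.

In particular, \(\tau\le a\), and Lemma~\ref{lem:rho} applies to every \(U\subseteq S\) with \(d(U)\le1\). Use part~(a) if \(d_i\le5/9\) and part~(b) otherwise. In either case,
\[
  R\le\frac14-\tau+\Bigl(\frac34-h(d_i)\Bigr)=g'-h(d_i).
\]
Thus \(\Delta\le R'-R\), and~\eqref{eq:collect} follows from \(\mu\le\varphi\).
\end{proof}

\subsection*{Growing the trees}

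The construction adapts the confluent-flow algorithm of Chen et al.~\cite{CKLRSV}. The first two operations below are their node aggregation and sawtooth cycle breaking, and the tree structure that appears when neither applies also comes from their work. Our third operation moves flow between two leaves of that structure, in a direction chosen by \(\Psi\). We include all the details.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Divide each arc \(e\) into \(m_e=\lceil f_e/2\rceil\) parallel \emph{lanes}, and share \(f_e\) equally among them. Each lane carries flow at most two. Moreover, \(m_e\le u_e\), because \(u_e\ge1\) implies \(f_e\le u_e\le2\lfloor u_e\rfloor\). A routing that puts demand at most one on every lane therefore respects the capacities.

Form a directed graph \(H\) with a node for each lane and a node for each request. For each vertex \(v\ne s\), join every lane entering \(v\) to every lane leaving \(v\) and to every request with terminal \(v\). Put \(\mu_i=d_ix_i\). Split the flow of each entering lane in proportion to the flows of the leaving lanes and the amounts \(\mu_i\) of these requests. This defines a flow on \(H\). The lanes leaving \(s\) are the \emph{roots}.

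We will contract nodes into roots and modify the flow. For a root \(r\), let \(S_r\) be the set of requests contracted into it, and let \(\varphi_r\) be its current outflow. We maintain the following conditions, which hold initially.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item The graph \(H\) is acyclic, no arc enters a root, and \(\varphi_r\le2\) for every root \(r\).
  \item At every other lane, inflow equals outflow and is at most two.
  \item Every request \(i\) that has not been contracted has inflow \(\mu_i\) and no outgoing arc.
\end{enumerate}
After each operation, we merge parallel arcs and delete the arcs without flow. We also delete isolated nonroot lanes and set isolated roots aside. The total potential \(\sum_r\Psi(S_r,\varphi_r)\), taken over all roots including those set aside, is initially zero. While a nonroot node remains, perform the first applicable operation below.

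\paragraph{Contracting a node.} Suppose that the only arc entering a nonroot node \(v\) comes from a root \(r\). Contract \(v\) into \(r\). If \(v\) is a lane, then \(S_r\) and \(\varphi_r\) do not change. If \(v\) is request \(i\), then \(i\) joins \(S_r\) and \(\varphi_r\) falls by \(\mu_i\). In that case, Lemma~\ref{lem:collect} shows that the potential rises by at least \(\mu_ih(d_i)/2\).

\paragraph{Canceling a cycle.} Let \(\widehat H\) be obtained from \(H\) by adding the reverse of every arc that leaves a root. Suppose that \(\widehat H\) has a simple directed cycle of length at least three. Such a cycle does not contain both an arc and its reverse. Decrease the flow on the arcs of \(H\) that it traverses forward, and increase the flow at the same rate on those that it traverses backward. Stop when some flow reaches zero.

The cycle enters each of its roots backward and leaves it forward, so no \(\varphi_r\) changes. It enters each nonroot node forward. If it leaves that node backward, the inflow and outflow of the node are unchanged. If it leaves forward, the node is a lane, and its inflow and outflow fall equally. Conditions~(i)--(iii) are preserved, and so is the potential.

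\paragraph{Shifting flow between two roots.} Suppose that neither operation applies. Choose a strongly connected component \(K\) of \(\widehat H\) that has no entering arc. Every node of \(\widehat H\) has an entering arc, so \(K\) has at least two nodes. Each arc within \(K\) lies on a simple directed cycle, which must have length two. Since \(H\) is acyclic, all arcs within \(K\) are therefore arcs leaving roots or their reverses. The underlying simple undirected graph of \(K\) is a tree, because a cycle in it would give a directed cycle of length at least three in \(\widehat H\).

A nonroot node of \(K\) has all its in-neighbors in \(K\). They are roots, and there are at least two of them, since no contraction applies. Hence every leaf of the tree is a root. All out-neighbors of a root in \(K\) also lie in \(K\), so each leaf has exactly one outgoing arc in \(H\).

Take the path \(r_0,v_1,r_1,\ldots,v_n,r_n\) between two distinct leaves, where the \(r_j\) are roots. For each \(j=1,\ldots,n\), add \(\theta\) to the flow on \(r_{j-1}v_j\) and subtract \(\theta\) from the flow on \(r_jv_j\). The values of \(\theta\) that keep all flows nonnegative form a bounded closed interval containing zero. At either endpoint, some flow becomes zero.

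No inflow changes, and the only outflows that change are those of \(r_0\) and \(r_n\). Each of these two roots has a single outgoing arc, whose head has inflow at most two. Their outflows thus remain at most two, and conditions~(i)--(iii) hold throughout the interval. The total potential is affine in \(\theta\). We choose an endpoint at which it is at least its value at \(\theta=0\).

\paragraph{Reading off the routing.} Every operation reduces the number of arcs, so the process ends. At that point, all requests have been contracted and every \(\varphi_r\) is zero. Consequently,
\begin{equation}\label{eq:total}
  \sum_r g(S_r)=\sum_r\Psi(S_r,0)\ge\sum_i\mu_i\,\frac{h(d_i)}2.
\end{equation}
When a node is contracted into \(r\), the initial graph \(H\) has an arc to that node from \(r\) or from a node previously contracted into \(r\). These arcs form a tree rooted at \(r\), and the trees of different roots share no lane. The tree path from \(r\) to request \(i\) describes an \(s\)--\(t_i\) path in \(G\). In each tree, route a subset of \(S_r\) that attains \(g(S_r)\). Every lane then carries demand at most one. The union of these subsets is routable, and its demand is the left side of~\eqref{eq:total}. This proves the existence claim.

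\paragraph{Running time.} Since \(f_e\le k\), the graph \(H\) has polynomial size. To find a cycle of length at least three in \(\widehat H\), try each arc \(vv'\) and search for a path from \(v'\) to \(v\) that avoids the arc \(v'v\). The operations only add and subtract existing flow values, so a common denominator of the initial flows remains valid throughout.

Evaluating \(g\) and \(R\) requires solving knapsack problems. For the algorithm, put \(M=\lceil2k/\varepsilon\rceil\) and round each \(d_i\) up to the nearest multiple \(d_i^+\le1\) of \(1/M\). Use \(d_i^+\) in the definitions of \(g\) and \(R\), but keep the flow and the amounts \(\mu_i\). Lemma~\ref{lem:collect} still applies because \(\mu_i\le d_i^+\). For each total in \(\{0,1/M,\ldots,1\}\), dynamic programming finds a subset with that total and the least sum of squared demands, if one exists. This determines both \(g\) and \(R\).

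The resulting routing is feasible for the original demands. Undoing the rounding loses at most \(k/M\) on the left side of~\eqref{eq:total}. It changes the right side by at most \(k/M\), since \(|h(d_i^+)-h(d_i)|\le1/M\). The routed demand is therefore at least \(\sum_i\mu_ih(d_i)/2-\varepsilon\). Let \(S\) be the better of this routing and a single request of demand one. Then \((1+\varepsilon)d(S)\ge\sum_i\mu_ih(d_i)/2\), which gives the stated guarantee.
\end{proof}

\appendix
\section{Knapsack estimate}
\label{sec:knapsack}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Put \(p=d(U)\) and \(Q=\sum_{j\in U}d_j^2\). Let \(y\le a-\tau\) be the total demand of the requests in \(U\) of demand at most \(\tau\), and let \(z=p-y\). For any number \(L\), the inequality \(\rho(U)\le1/4-\tau+L\) is equivalent to
\begin{equation}\label{eq:rho}
  (1-p)^2+2Q\ge2(\tau-L)(2-p).
\end{equation}

For part~(a), take \(L=a/2\), so that \(2(\tau-L)\le\tau-y\). If \(z=0\), then \(\tau-y\le1/2-p\), and~\eqref{eq:rho} follows from
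\[
  (1-p)^2-(1/2-p)(2-p)=p/2\ge0.
\]
Otherwise, let \(c\) be the smallest demand in \(U\) that exceeds \(\tau\). Then \(Q\ge cz\) and \(\tau-y\le c-y\). The left side of~\eqref{eq:rho} minus the right side is therefore at least
\begin{align*}
  (1-z-y)^2+2cz-(c-y)(2-z-y)
  &=(1-z)^2+3cz-2c+y(z+c)\\
  &\ge(1-z)^2+3cz-2c.
\end{align*}
If exactly one request has demand above \(\tau\), then \(z=c\), and the last expression is \((1-2c)^2\). If there are more, then \(0\le c\le z/2\). The expression is affine in \(c\), with values \((1-z)^2\) at \(c=0\) and \(1-3z+5z^2/2\) at \(c=z/2\). Both are nonnegative, the second because its discriminant is \(-1\).

For part~(b), take \(L=8a^2/(4+7a)\). The assumption \(a\le4/9\) gives \(2L\le a\). We have \(Q\ge\tau z\ge\tau(p-a+\tau)\). Substitute this bound and complete the square in \(1-p\). The left side of~\eqref{eq:rho} minus the right side is at least
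\[
  (1-p-2\tau+L)^2+2L-L^2-2\tau^2-2\tau(a-2L).
\]
After the first square is dropped, the expression is nonincreasing in \(\tau\ge0\). It is thus at least its value at \(\tau=a\), which is
\[
  2L-(2a-L)^2=\frac{4a^3(4-9a)}{(4+7a)^2}\ge0.\qedhere
\]
\end{proof}

\section{Verification of the averaging inequality}
\label{sec:average-proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
For \(B\in(1/2,1]\), integration gives
\[
  J_B(d)=
  \begin{cases}
    \frac18-\frac12(1-B)^2 &\text{if }0\le d\le1-B,\\[3pt]
    \frac18-\frac12d^2+d\ln(d+B) &\text{if }1-B\le d\le\frac12,\\[3pt]
    d\ln\frac{d+B}{2d} &\text{if }\frac12\le d\le B,\\[3pt]
    0 &\text{if }B\le d\le1.
  \end{cases}
\]
Also, \(\lambda_1(d)=d/(1+d)\), which is concave. These formulas give the following values, each rounded down to four decimal places. The last row is exact.
\[
\begin{array}{cccccc}
\toprule
 d & h(d) & J_1(d) & J_{0.85}(d) & J_{0.7}(d) & C(d)\\
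\midrule
 0    & 0.7500 & 0.1250 & 0.1137 & 0.0800 & 1.0238\\
 0.1  & 0.7000 & 0.1295 & 0.1137 & 0.0800 & 1.0154\\
 0.2  & 0.6500 & 0.1414 & 0.1147 & 0.0800 & 1.0071\\
 0.3  & 0.6000 & 0.1587 & 0.1219 & 0.0800 & 1.0028\\
 0.4  & 0.5500 & 0.1795 & 0.1342 & 0.0831 & 1.0036\\
 0.5  & 0.5000 & 0.2027 & 0.1500 & 0.0911 & 1.0090\\
 5/9  & 0.5277 & 0.1869 & 0.1305 & 0.0678 & 1.0048\\
 0.7  & 0.6319 & 0.1359 & 0.0712 & 0      & 1.0041\\
 0.85 & 0.7143 & 0.0718 & 0      & 0      & 1.0025\\
 1    & 0.7500 & 0      & 0      & 0      & 1\\
\bottomrule
\end{array}
\]
We show that these ten values suffice.

\paragraph{Demands at least one half.} On \([1/2,B]\), we have
\[
  J_B''(d)=-\frac{B^2}{d(d+B)^2}<0.
\]
The function \(h\) is affine on \([1/2,5/9]\). It is concave on \([5/9,1]\), because \(8a^2/(4+7a)\) is convex for \(a\ge0\). Hence \(C\) is concave between any two consecutive points of \(1/2,\ 5/9,\ 0.7,\ 0.85,\ 1\). It is at least one at these points, and therefore on all of \([1/2,1]\).

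\paragraph{Demands at most one half.} On \([0,1/2]\), the function \(h\) is affine and each \(J_B\) is continuously differentiable. We have \(J_B''(d)=0\) for \(d<1-B\), while
\[
  J_B''(d)=-1+\frac1{d+B}+\frac{B}{(d+B)^2}\le B
  \qquad\text{for }d>1-B.
\]
Thus \(C\) is continuously differentiable on \([0,1/2]\), and, except at two points,
\[
  C''(d)\le0.8+0.8\cdot0.85+0.66\cdot0.7<2.
\]
It follows that \(C(d)-d^2\) is concave there. On an interval \([\alpha,\alpha+0.1]\subseteq[0,1/2]\), the function \(C\) can therefore fall below its chord by at most
\[
  (d-\alpha)(\alpha+0.1-d)\le0.0025.
\]
The tabulated values at \(0,0.1,\ldots,0.5\) are all at least \(1.0028\). Hence \(C(d)>1\) on \([0,1/2]\).
\end{proof}

\end{document}
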